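\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Densely Repetitive Delone Sets]{On the Entropy of Densely Repetitive Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Delone set in $\R^d$ is densely repetitive if all its $N(T)$ patches of radius $T$ can be found in every ball of volume $O(N(T))$. In this paper we show that such a set has zero entropy, in every dimension. We obtain the same conclusion for the cube patterns of a minimal $\Z^d$-subshift. In the opposite direction, we construct Meyer sets of positive entropy for which a volume $O(N(T)\log^3N(T))$ is enough.
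\end{abstract}
\maketitle

\section{Introduction}

Quasicrystals are ordered without being periodic, and there are several competing ways to say what their order consists of. One can ask that the structure has few local configurations, or that each configuration comes back at regular distances. This paper is about the relation between these two requirements.

The atomic positions are modelled by a Delone set $X\subset\R^d$. Let $N(T)$ be the number of different patches of radius $T$ in $X$, and let $M(T)$ be the least radius such that every ball of this radius contains the centre of a copy of each of them. The entropy of $X$ is
$$h(X)=\limsup_{T\to\infty}\frac{\log N(T)}{\Vol(B_T)}\,.$$
Different patches need different centres, so $N(T)=O(M(T)^d)$.

Lagarias and Pleasants \cite{LP} introduced two classes of highly ordered sets. They call $X$ {\bf linearly repetitive} if $M(T)=O(T)$, and {\bf densely repetitive} if
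$$M(T)^d=O(N(T))\,.$$
They proved that the sets in both classes have uniform patch frequencies. Lenz \cite{Lenz} then confirmed their conjecture that aperiodic linearly repetitive sets are densely repetitive.

A linearly repetitive set has $N(T)=O(T^d)$, and hence zero entropy. Dense repetitivity only compares $M$ with $N$, and these results leave open whether a densely repetitive set can have positive entropy. Uniform patch frequencies do not prevent this \cite{Gri}, although they do when combined with pure point diffraction \cite{BLR}. There is no obstruction at a single radius either, as the sequences of de Bruijn \cite{dB} show. Our goal is to settle this question.

The closest earlier result we know is the law of series of Downarowicz and Lacroix \cite{DL}. For a one-dimensional ergodic process of positive entropy, it says that a typical long word $w$ is absent from an interval of length $t/\mu(w)$ with probability at least $e^{-t}-o(1)$. This answers the question for symbolic sequences. We borrow their idea of cutting a word into a long part and a short part, so that the short parts seen at the successive returns of the long part are almost independent.

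For $d\geq2$ this idea meets two difficulties. A cap of bounded volume cut from a large ball is extremely flat, so the ergodic theorem does not apply to it, and it may lie in a layer which carries no entropy. At the corner of a cube, on the other hand, the long part occupies only an orthant, so it does not determine the conditional law of the short part. The recurrence theorem of Ornstein and Weiss \cite{OW} does hold in all dimensions, but it only sees exponential rates, while our question is about a bounded factor.

We overcome the first difficulty by cutting the cap in a random direction, and the second by reading the space in large tiles taken in a random order. For Delone sets we get our main result:

\medskip
\noindent{\bf Theorem \ref{main}} Let $X\subset\R^d$ be a repetitive Delone set of finite local complexity with $h(X)>0$. Then
$$\lim_{n\to\infty}\int_n^{n+1}\frac{N(T)}{M(T)^d}\,dT=0\,.$$
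In particular, every densely repetitive Delone set has zero entropy.
\medskip

Here is the plan of the paper. Section \ref{delone} collects the definitions. In Section \ref{sites} we read a Delone set point by point, and measure how uncertain the next point is. We use this in Section \ref{stems} to prove Theorem \ref{main}.

When $N$ grows exponentially, a bounded factor is sensitive to the shape of the patches, so cubes need a separate proof. We give it in Section \ref{shifts}:

\medskip
\noindent{\bf Theorem \ref{cubes}} For the cube patterns of a minimal $\Z^d$-subshift of positive topological entropy we have $N(n)/M(n)^d\to0$.
\medskip

In Section \ref{example} we finish by showing that three logarithmic factors change the answer:

\medskip
\noindent{\bf Theorem \ref{sharp}} For each $d\geq1$ and $\epsilon>0$ there is a repetitive Delone set $X\subset\Z^d$ with $h(X)>\log2-\epsilon$ and
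$$M(T)^d=O\left(N(T)\log^3N(T)\right)\,.$$

\section{Delone Sets}\label{delone}

This section fixes the notation and proves two counting estimates. We write $B_T$ for the closed Euclidean ball of radius $T$ around $0$. The letter $C$ denotes constants which depend only on $X$ and $d$.

\begin{defi}
A set $X\subset\R^d$ is a {\bf Delone set} if the distances between its points are bounded below and, for some $R$, every closed ball of radius $R$ meets $X$. The {\bf $T$-patch} with centre $x\in X$ is $(X-x)\cap B_T$. We say that $X$ has {\bf finite local complexity} if the number $N(T)$ of $T$-patches is finite for all $T$. Such a set is {\bf repetitive} if for each $T$ there is a finite $M$ such that every closed ball of radius $M$ contains a centre of each $T$-patch. The least such $M$ is $M(T)$.
\end{defi}

Defining patches by open balls changes $N$ and $M$ only on a discrete set of radii, and does not affect our results.

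Until the end of Section \ref{stems}, $X$ is a repetitive Delone set of finite local complexity, and
$$F:=(X-X)\cap B_{3R}\,.$$
This set is finite. The next lemma is the usual stepping stone argument (compare \cite{Lag}).

\begin{lemma}\label{count}\leavevmode
\begin{itemize}
\item[i)] $\sharp\left((X-X)\cap B_T\right)\leq(T/R+2)^{\sharp F}$.
\item[ii)] If $\liminf_{T\to\infty}T^{-d}\log N(T)=0$, then $h(X)=0$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} {\bf (i):} Divide the segment between two points of $X$ at distance at most $T$ into $\lceil T/R\rceil$ equal pieces. Move each interior division point to a point of $X$ within distance $R$. This writes the difference of the two points as a sum of at most $T/R+1$ elements of $F$.

\noindent{\bf (ii):} Let $2R\leq S\leq T$ and $x\in X$. For each point $k$ of the grid $(S/\sqrt d)\Z^d\cap[-2T,2T]^d$ choose $x_k\in X-x$ within distance $R$ of $k$, with $x_0=0$. The balls $x_k+B_S$ cover $B_T$, and $|x_k-x_{k'}|\leq2S$ for neighbours $k,k'$. The $T$-patch at $x$ is determined by the $S$-patches at the $x_k$ and by the differences along a spanning tree of the grid. By (i),
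$$\log N(T)\leq C(T/S)^d\left(\log N(S)+\log(S+2)\right)\,,$$
and the claim follows.
\qed

\medskip
The hull of $X$ is the closure of the set of its translates in the local topology. It is compact, so it carries an ergodic translation invariant probability measure $\PP$. We fix one, and write $Y$ for a random set with this law. Every bounded part of $Y$ is a translate of a part of $X$, so $Y$ has the same patches and the same function $M$.

For a $T$-patch $w$ let $\nu(w)$ be the intensity of its centres in $Y$, that is, their expected number per unit volume. Then $\sum_w\nu(w)$ is the intensity $\dens(Y)$ of $Y$, and
\begin{equation}\label{freq}
\nu(w)\Vol(B_{M(T)})\geq1\,.
\end{equation}

If $S(Y)$ is a point set of finite intensity which depends equivariantly on $Y$, its {\bf Palm measure} is the finite measure $\pi$ given by the Campbell formula \cite{LPen}
\begin{equation}\label{campbell}
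\E\sum_{z\in S(Y)}G(z,Y-z)=\int_{\R^d}\int G(z,Y)\,d\pi(Y)\,dz\qquad(G\geq0)\,.
\end{equation}
The same formula holds when $Y$ carries stationary random marks.

\section{Sites and Their Uncertainty}\label{sites}

We now sweep $\R^d$ with a hyperplane. Finite local complexity turns this into a sequence of binary decisions.

A unit vector $\theta$ is {\bf generic} if it is orthogonal to no nonzero element of the countable group generated by $X-X$. We write $d\theta$ for the uniform probability measure on the unit sphere. Almost every $\theta$ is generic, and we only use such $\theta$. We write $z\prec z'$, and say that $z$ is below $z'$, if $\langle z,\theta\rangle<\langle z',\theta\rangle$.

\begin{defi}
The {\bf sites} of $Y$ are the elements of
$$S(Y):=\{y+f\mid y\in Y,\ f\in F,\ 0\prec f\}\,.$$
The {\bf past} of a point $z$ is $\{y\in Y\mid y\prec z\}$, and its {\bf $L$-past} is the part of this set inside $z+B_L$. We always take integers $L\geq3R$.
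\end{defi}

The sites are totally ordered by $\prec$, and a unit cube contains at most $C$ of them. Whether $z$ is a site depends only on its $L$-past. Also $Y\subset S(Y)$, because for $y\in Y$ the ball $y-2R\theta+B_R$ meets $Y$.

Let $\pi$ be the Palm measure of $S(Y)$. Let $p$ and $p_L$ be the conditional probabilities, under $\pi$, of the event $0\in Y$ given the past and given the $L$-past of $0$. We set $p_L=0$ on $L$-pasts of measure zero. By martingale convergence we can take $p=\limsup_Lp_L$, and
$$\epsilon_L(\theta):=\int|p-p_L|\,d\pi\longrightarrow0\,.$$
By dominated convergence, also $\int\epsilon_L(\theta)\,d\theta\to0$.

For a site $z$ we write $p(z)=p(Y-z)$, and similarly for other functions. If $G(z,Y)\geq0$ depends only on $z$ and its past, then (\ref{campbell}) gives
\begin{equation}\label{predict}
\E\sum_{z\in S(Y)}G(z,Y)1_{\{z\in Y\}}=\E\sum_{z\in S(Y)}G(z,Y)p(z)\,.
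\end{equation}
We measure the uncertainty of the decisions by
$$q:=\min(p,1-p)\,,\qquad q_L:=\min(p_L,1-p_L)\,,\qquad\lambda(\theta):=\int q\,d\pi\,.$$
Note that $|q-q_L|\leq|p-p_L|$.

\begin{prop}\label{positive}
Assume that $h(X)>0$ and that $N(T)/M(T)^d$ does not tend to $0$. Then $\lambda(\theta)>0$ for every generic $\theta$, and $X$ has no nonzero period.
\end{prop}
\noindent{\bf Proof:} Suppose that $\lambda(\theta)=0$. Then $p=1_{\{0\in Y\}}$ almost everywhere. Guess that a site $z$ belongs to $Y$ exactly when $p_L(z)>1/2$. The sites at which the guess is wrong have intensity at most $2\epsilon_L(\theta)$.

A $T$-patch $w$ determines the number $r(w)$ of wrong guesses within distance $T-L$ of its centre. Each site is within distance $T$ of at most $CT^d$ points of $Y$, so
$$\sum_w\nu(w)r(w)\leq C\epsilon_L(\theta)T^d\,.$$
By (\ref{freq}) and our assumption, there are $c>0$ and arbitrarily large $T$ such that $\nu(w)\geq c/N(T)$ for all $w$. For these $T$, at least half of the patches satisfy $r(w)\leq2Cc^{-1}\epsilon_L(\theta)T^d$.

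We can recover $w$ from its points in $B_T\setminus B_{T-L}$, together with the ranks of the wrong guesses among the sites in $B_{T-L}$. Indeed, suppose that the first $j$ of these sites have been decided. The next one is the lowest undecided point of $B_{T-L}$ of the form $y+f$, with $y$ already known, $f\in F$ and $0\prec f$. Its $L$-past is known, so we can compute the guess and correct it if needed.

By Lemma \ref{count}(i) there are at most $\exp(CLT^{d-1}\log T)$ possibilities for the points in $B_T\setminus B_{T-L}$. Therefore
$$N(T)\leq2\exp(CLT^{d-1}\log T)\sum_{j\leq2Cc^{-1}\epsilon_L(\theta)T^d}\binom{\lceil CT^d\rceil}{j}\,.$$
Let $T\to\infty$ through these values, and then let $L\to\infty$. We get $\liminf T^{-d}\log N(T)=0$, which contradicts Lemma \ref{count}(ii).

Finally, suppose that $X$ has a period $\gamma\neq0$. We may take $0\prec\gamma$. Then $0\in Y$ if and only if $-\gamma\in Y$, which would give $\lambda(\theta)=0$.
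\qed

\medskip
Next we show that a convex set of large volume contains much uncertainty, however flat it is, provided that its direction is random. By a {\bf rotating convex set} we mean a family of bounded convex sets $D_\theta$ with $D_{O\theta}=OD_\theta$ for all orthogonal maps $O$.

\begin{lemma}\label{lln}
Assume that $\lambda(\theta)>0$ for almost all $\theta$. For all $K,\epsilon>0$ there is $v_0$ such that every rotating convex set of volume $v\geq v_0$ satisfies
$$\int\PP\Big(\sum_{z\in S(Y)\cap D_\theta}q(z)<K\Big)\,d\theta<\epsilon\,.$$
\end{lemma}
\noindent{\bf Proof:} Fix $L$. The random measure $\sum_{z\in S(Y)}q_L(z)\delta_z$ depends on $\theta$ only through the signs of $\langle\cdot,\theta\rangle$ on a finite set. So only finitely many random measures arise in this way. Let $\xi$ be one of them, and let $\alpha$ be its intensity. Its covariance measure
$$\kappa(B):=\E\int_{[0,1)^d}\xi(x+B)\,d\xi(x)-\alpha^2\Vol(B)$$
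satisfies $\Var\xi(D)=\int\Vol(D\cap(D+z))\,d\kappa(z)$.

The measure $\xi$ is stationary and ergodic, and it is bounded by $C$ on unit cubes. By the mean ergodic theorem, for each $\eta>0$ there is $K_\eta$ such that
$$|\kappa(B)|\leq\eta\Vol(B)+K_\eta$$
for all open or closed balls $B$ centred at $0$. Put
$$g(z):=\int\Vol(D_\theta\cap(D_\theta+z))\,d\theta\,.$$
This function is radial, and by convexity it is nonincreasing in $|z|$. Thus the sets $\{g>t\}$ are centred balls. As $g\leq v$ and $\int g=v^2$, we get
$$\int\Var\xi(D_\theta)\,d\theta=\int_0^v\kappa(\{g>t\})\,dt\leq\eta v^2+K_\eta v\,.$$
We apply this to each of the finitely many $\xi$, and use $|q-q_L|\leq|p-p_L|$. As $v\to\infty$, uniformly in the rotating convex set,
$$\int\E\Big|\frac1v\sum_{z\in S(Y)\cap D_\theta}q(z)-\lambda(\theta)\Big|\,d\theta\leq2\int\epsilon_L(\theta)\,d\theta+o(1)\,.$$
Since $L$ is arbitrary, the left side tends to $0$ uniformly. The claim follows because $\lambda>0$ almost everywhere.
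\qed

\section{Stems and Tips}\label{stems}

In this section we compare the search for all patches with a coupon collector problem. We start with the form of that problem which we need. The number of draws may depend on their outcomes in any way.

\begin{lemma}\label{coupon}
Let $A\geq1$ be an integer and let $\delta=e^{-4A}/(128A)$. Let $w_1,w_2,\dots$ be independent with law $P$, and let $\cL$ be a finite set with $P(w)\leq\delta$ for all $w\in\cL$. Let $k\geq0$ be any random integer, and let $b$ be the number of elements of $\cL$ missing from $w_1,\dots,w_k$. Then
$$\sharp\cL\leq\frac2A\,\E k+4e^{2A}\,\E b\,.$$
\end{lemma}
\noindent{\bf Proof:} Let $K=\sharp\cL$, and let $Z$ be the number of elements missing after $AK$ draws. We claim that $Z\geq Ke^{-2A}/2$ with probability at least $1/2$.

If $K<8e^{2A}$, then $\PP(Z<K)\leq AK^2\delta\leq1/2$. If $K\geq8e^{2A}$, then convexity gives
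$$\E Z\geq K(1-1/K)^{AK}\geq Ke^{-2A}\geq8\,.$$
The events that two given elements are missing are negatively correlated, so $\Var Z\leq\E Z$. The claim follows from Chebyshev's inequality.

On this event either $k>AK$ or $b\geq Z$. In both cases $K\leq k/A+2e^{2A}b$, and it remains to take expectations.
\qed

\medskip
We assume the hypotheses of Proposition \ref{positive} until the proof of Theorem \ref{main}, and we fix $A$ and $\delta$ as in Lemma \ref{coupon}. We will choose a volume $m$, then $L$, and then let $n\to\infty$. For $T\in[n,n+1]$ put
$$D_T:=\{z\in B_T\mid\langle z,\theta\rangle>T-s\}\,,$$
where $s=s(n)$ is defined by $\Vol(D_n)=m$.

\begin{defi}
The {\bf stem} of a $T$-patch $w$ is $w\setminus D_T$. The {\bf tip} of a centre $x$ is the region $x+D_T$. A point $z\in D_T$ is {\bf inner} if all the points of $z+B_L$ below $z$ lie in $B_T$.
\end{defi}

Given a stem $u$, we complete it at random as follows. Starting from $u$, go upwards through the inner points of $D_T$ which are sites of the current set. At each of them read the next term $U$ of a list of independent uniform variables in $[0,1]$, and add the point if $U<p_L$, where $p_L$ is evaluated on its current $L$-past.

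A new point only creates sites above itself. It is added only if $p_L>0$, so it respects the minimal distance of $X$. Hence the procedure is well defined and stops. We denote by $P_u$ the law of its output.

To couple this procedure with $Y$ we mark the sites. Given $Y$, let the marks $U_z$ be independent, and uniform in $[0,p(z)]$ if $z\in Y$ and in $[p(z),1]$ otherwise. Almost surely, $z\in Y$ if and only if $U_z<p(z)$. A site is {\bf discordant} if $U_z$ lies between $p(z)$ and $p_L(z)$. By (\ref{predict}), the discordant sites have intensity $\epsilon_L(\theta)$.

\begin{defi}\label{exc}
A centre $x\in Y$ is {\bf exceptional} if one of the following holds:
\begin{itemize}
\item[i)] its tip contains a site $z$ such that $z-x$ is not inner;
\item[ii)] its tip contains a discordant site;
\item[iii)] the sum of $q_L(z)$ over the sites in its tip is less than $\log(1/\delta)$;
\item[iv)] its tip meets the tip of another centre with the same stem.
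\end{itemize}
We denote by $\beta(T,\theta)$ the intensity of the exceptional centres.
\end{defi}

\begin{prop}\label{key}
For all large $n$, all $T\in[n,n+1]$ and all generic $\theta$,
$$\frac{N(T)}{\Vol(B_{M(T)})}\leq\frac{2\dens(Y)}A+5e^{2A}\beta(T,\theta)\,.$$
\end{prop}
\noindent{\bf Proof:} Fix a stem $u$. Let $x_1\prec\dots\prec x_k$ be the centres in $B_{M(T)}$ with stem $u$, and let $b_u$ be the number of exceptional ones.

Let $z_1\prec z_2\prec\dots$ be the sites in $B_{M(T)+T}$. Whether a point $z$ equals $z_j$ depends only on $z$ and its past. The marks of $z_1,\dots,z_{j-1}$ are functions of the past of $z_j$ and of independent auxiliary variables. So, by (\ref{predict}), $U_{z_j}$ is uniform in $[0,1]$ given $z_j$, its past and these earlier marks.

We append $U_{z_j}$ to the $i$-th list if $i$ is the least index with $z_j\in x_i+D_T$, and we discard it if there is no such $i$. This rule depends only on $z_j$ and its past. Indeed, if $z_j\in x+D_T$, then the stem of $x$, and the stems of all the centres below $x$, are determined by the past of $z_j$.

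Complete the lists, for all $i\geq1$, to infinite ones by fresh uniform variables. The resulting array is independent and uniform. To see this, assign thresholds $t>0$ to finitely many entries. The product of $t^{-1}1_{\{U\leq t\}}$ over those which have been filled so far is a bounded martingale, so its final value has mean $1$. Feeding the $i$-th list into the completion of $u$, we obtain independent $w_1,w_2,\dots$ with law $P_u$.

Suppose that $x_i$ is not exceptional. Since (iv) fails, the $i$-th list begins with the marks of all the sites in its tip. Since (i) and (ii) fail, the procedure visits exactly these sites, and makes the same decisions as $Y$. Thus $w_i$ is the patch at $x_i$. Its probability is a product of factors $p_L(z)$ or $1-p_L(z)$, and since (iii) fails,
$$P_u(w_i)\leq\prod_z(1-q_L(z))\leq\delta\,.$$

Let $\cL$ be the set of $T$-patches $w$ with stem $u$ and $P_u(w)\leq\delta$. Every patch with stem $u$ occurs at some $x_i$. So at most $b_u$ such patches are outside $\cL$, and at most $b_u$ elements of $\cL$ are missing from $w_1,\dots,w_k$. By Lemma \ref{coupon}, the number of patches with stem $u$ is at most
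$$\frac2A\,\E k+5e^{2A}\,\E b_u\,.$$
Summing over $u$ gives the claim.
\qed

\medskip
It remains to show that exceptional centres are rare.

\begin{lemma}\label{rare}
For each $\epsilon>0$ we can choose $m$ and $L$ so that
$$\limsup_{n\to\infty}\int\!\!\int_n^{n+1}\beta(T,\theta)\,dT\,d\theta\leq C\epsilon\,.$$
\end{lemma}
\noindent{\bf Proof:} {\bf Conditions (i)--(iii):} Let first $d\geq2$. The section of $D_T$ at depth $\tau\in[0,s)$ is a ball of radius $\rho_T(\tau)=\sqrt{2T\tau-\tau^2}$, and $0\leq\rho_T(\tau)-\rho_n(\tau)\leq1$. Put
$$D^\pm:=\{(n-\tau)\theta+y\mid0\leq\tau<s,\ y\perp\theta,\ |y|\leq\rho_n(\tau)\pm(L+2)\}\,.$$
As $n\to\infty$ we have $s\rho_n(s)^{d-1}\asymp m$ and $\rho_n(s)\to\infty$. Therefore
$$\Vol(D^+\setminus D^-)\to0\,,\qquad\Vol(D^\pm)\to m\,.$$
For $d=1$ we simply put $D^\pm=D_n$. In both cases $D^-$ is a rotating convex set.

Let $Z$ be the cylinder of all $a=t\theta+y$ with $0\leq t\leq1$, $y\perp\theta$ and $|y|\leq1$. For $a\in Z$ and large $n$,
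$$a+D^-\subset D_{n+t}\subset a+D^+\,,$$
and all the points of $a+D^-$ are inner.

Let $\mathcal E$ be the event that $D^+\setminus D^-$ contains a site, or $D^+$ contains a discordant site, or the sum of $q_L$ over the sites in $D^-$ is less than $\log(1/\delta)$. If $x$ satisfies (i), (ii) or (iii) for $T=n+t$, then the marked set $Y-x-a$ lies in $\mathcal E$ for every $a=t\theta+y\in Z$. For the Palm measure $\pi_0$ of $Y$ itself, (\ref{campbell}) gives
$$\int_Z\pi_0(Y-a\in\mathcal E)\,da=\E\left[1_{\mathcal E}\,\sharp(Y\cap(-Z))\right]\leq C\,\PP(\mathcal E)\,.$$
So these centres contribute at most $C\,\PP(\mathcal E)$ to $\int_n^{n+1}\beta(T,\theta)\,dT$. By Markov's inequality,
\begin{align*}
\PP(\mathcal E)\leq{}&C\Vol(D^+\setminus D^-)+2\epsilon_L(\theta)\Vol(D^+)\\
&+\PP\Big(\sum_{z\in S(Y)\cap D^-}q(z)<1+\log(1/\delta)\Big)\,.
\end{align*}
Take $m=2v_0$, with $v_0$ given by Lemma \ref{lln} for $K=1+\log(1/\delta)$. Then take $L$ with $2m\int\epsilon_L(\theta)\,d\theta<\epsilon$. We get $\limsup_n\int\PP(\mathcal E)\,d\theta\leq2\epsilon$.

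\smallskip
\noindent{\bf Condition (iv):} No $\gamma\neq0$ is a period of $X$. By repetitivity, every large enough ball contains a point $y\in Y$ with $y+\gamma\notin Y$ or $y-\gamma\notin Y$. So for large $n$ two centres which differ by $\gamma$ have different $(n/2)$-patches. Since $X-X$ is locally finite, the centres of any given $(n/2)$-patch are $\ell_n$-separated, where $\ell_n\to\infty$.

For large $n$, equal stems imply equal $(n/2)$-patches. So, for fixed $Y$, $x$ and $T$, the measure of the directions for which $x$ satisfies (iv) is at most $\sum\phi(x'-x)$. Here $x'\neq x$ runs over the centres with the same $(n/2)$-patch as $x$, and
$$\phi(z):=\int1_{D_T-D_T}(z)\,d\theta\,.$$
The function $\phi$ is radial and nonincreasing in $|z|$, and $\int\phi=\Vol(D_T-D_T)\leq Cm$. For each $\gamma=x'-x$, the set $B_{|\gamma|}\cap(\gamma+B_{\ell_n/2})$ contains a ball of radius $\ell_n/4$, on which $\phi\geq\phi(\gamma)$. These balls have disjoint interiors. Thus the sum is at most $Cm\ell_n^{-d}$, which tends to $0$.
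\qed

\medskip
We can now put the pieces together.

\begin{theorem}\label{main}
Let $X\subset\R^d$ be a repetitive Delone set of finite local complexity with $h(X)>0$. Then
$$\lim_{n\to\infty}\int_n^{n+1}\frac{N(T)}{M(T)^d}\,dT=0\,.$$
In particular, every densely repetitive Delone set has zero entropy.
\end{theorem}
\noindent{\bf Proof:} If $N(T)/M(T)^d\to0$ there is nothing to prove. Otherwise Proposition \ref{positive} applies. We integrate Proposition \ref{key} over $T$ and $\theta$, and use Lemma \ref{rare}:
$$\limsup_{n\to\infty}\int_n^{n+1}\frac{N(T)}{\Vol(B_{M(T)})}\,dT\leq\frac{2\dens(Y)}A+Ce^{2A}\epsilon\,.$$
Let $\epsilon\to0$ and then $A\to\infty$. The last statement follows because $N(T)/M(T)^d$ is bounded below for a densely repetitive set.
\qed

\section{On the Repetitivity of Subshifts}\label{shifts}

We turn to cubes. Let $\Sigma$ be a minimal $\Z^d$-subshift over a finite alphabet, and let $C_n=\{0,\dots,n-1\}^d$. In this section $N(n)$ is the number of patterns of $\Sigma$ on $C_n$, and $M(n)$ is the least $M$ such that every pattern on $C_M$ contains all of them.

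Let $\mu$ be an ergodic measure on $\Sigma$ of entropy $h$, and let $\omega$ have law $\mu$. We write $\omega_V$ for the restriction of $\omega$ to $V$, and $H_n$ for the Shannon entropy of $\omega_{C_n}$. Recall that $H_n\geq hn^d$ and $H_n/n^d\to h$. We use two known theorems.
\begin{itemize}
\item[a)] (Shannon--McMillan theorem, \cite{Kie}) As all the sides of a box $V$ tend to infinity, $-\log\mu(\omega_V)/\sharp V\to h$ in probability.
\item[b)] (\cite{OW}) Let $R_n$ be the least $|\gamma|_\infty$, $\gamma\neq0$, such that $\omega$ has the same pattern on $C_n$ and on $\gamma+C_n$. Then $n^{-d}\log(R_n^d)\to h$ almost surely.
\end{itemize}

Random orders are a classical way to compute entropy \cite{Kie}. Here they have a different role. The first few tiles reveal how many chances a pattern will get in total, so the pattern cannot be given extra chances after failing to appear.

\begin{theorem}\label{cubes}
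If the minimal subshift $\Sigma$ has positive topological entropy, then $N(n)/M(n)^d\to0$.
\end{theorem}
\noindent{\bf Proof:} By the variational principle we can choose $\mu$ with $h>0$. Fix $A\geq1$, put $\delta=e^{-18A}/32$, and fix a large integer $m$.

For $n>m$ let $\ell=mn^2$ and $W=C_{\ell\lceil M(n)/\ell\rceil}$. Since $M(n)^d\geq N(n)\geq e^{hn^d}$, we have $\sharp W/M(n)^d\to1$. Cut $W$ into cubical {\bf tiles} of side $\ell$, and each tile into cubical {\bf cells} of side $m$. Give the tiles independent uniform labels in $[0,1]$, independent of $\omega$. We read the tiles in the order of their labels, and the cells of each tile in lexicographic order.

For a cell $c$, let $P_c$ be the law of $\omega_c$ given the earlier cells of the same tile. Let $P'_c$ be its law given the labels and all earlier cells. By the chain rule, the relative entropies satisfy
$$\sum_c\E\,D(P'_c\|P_c)=\frac{\sharp W}{\ell^d}H_\ell-H(\omega_W)\leq\Big(\frac{H_\ell}{\ell^d}-h\Big)\sharp W\,.$$
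By the Pinsker and Cauchy--Schwarz inequalities, as $n\to\infty$,
\begin{equation}\label{pinsker}
\sum_c\E\|P'_c-P_c\|_1=o(\sharp W)\,.
\end{equation}

\noindent{\bf Step 1: Most positions are good.} If $z+C_n$ lies in one tile, let $c(z)$ be the last cell which it meets, and let $V(z)=(z+C_n)\cap c(z)$. This box is disjoint from $z+C_{n-m}$. Each cell equals $c(z)$ for at most $m^d$ positions $z$, one for each shape of $V(z)$.

We call a position $z\in W$ {\bf good} if $z+C_n$ lies in one tile, the pattern on $z+C_{n-m}$ occurs nowhere else in this tile, and $P_{c(z)}(\omega_{V(z)})\leq\delta$. We claim that the expected number of other positions is at most
\begin{equation}\label{good}
(\rho(m)+o(1))\,\sharp W\,,\qquad\mbox{where }\lim_{m\to\infty}\rho(m)=0\,.
\end{equation}
The first two requirements fail for $o(\sharp W)$ positions on average, by $n=o(\ell)$ and by (b).

For the third, let $I_c$ be the mutual information between $\omega_c$ and the earlier cells of its tile. The average of $I_c$ over the cells is at most $H_m-hm^d=o(m^d)$. For $V\subset c$, the variable $\log(P_c(\omega_V)/\mu(\omega_V))$ has mean at most $I_c$, and its negative part has mean at most $1$.

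Given $\epsilon>0$, all but a proportion $d\epsilon$ of the shapes $V$ have all their sides at least $\epsilon m$. For these shapes, Markov's inequality and (a) give $P_c(\omega_V)\leq e^{-h\sharp V/2}\leq\delta$, outside an event whose probability, averaged over $c$, tends to $0$ as $m\to\infty$ uniformly in $n$. This proves (\ref{good}).

\smallskip
\noindent{\bf Step 2: Trials.} Fix a pattern $w$ of $\Sigma$ on $C_n$. An {\bf attempt} in a tile $Q$ is a position $z$ with $z+C_n\subset Q$, such that $\omega$ agrees with the translate of $w$ on $(z+C_n)\setminus c(z)$. It {\bf succeeds} if they also agree on $V(z)$.

Take the attempt in $Q$ with the earliest $c(z)$, breaking ties lexicographically. We call it a {\bf trial} if its probability of success under $P_{c(z)}$ is at most $\delta$. In this case let $\lambda_Q$ and $\lambda'_Q$ be its probabilities of success under $P_{c(z)}$ and $P'_{c(z)}$, and let $\xi_Q$ be the indicator of success. If $Q$ has no trial, all three are $0$.

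Let $\mathcal G_Q$ be generated by the labels and by everything read before this cell $c(z)$, or up to the end of $Q$ if there is no attempt. Then $\E(\xi_Q\mid\mathcal G_Q)=\lambda'_Q$, and $\xi_Q$ is known before the next tile is read. The number $\lambda_Q$ does not depend on the labels. Put
$$\Lambda(w)=\sum_Q\lambda_Q\,,\quad\eta(w)=\E\sum_Q|\lambda_Q-\lambda'_Q|\,,\quad\beta(w)=\PP(\xi_Q=0\mbox{ for all }Q)\,.$$

The patterns for which a given $z$ is an attempt have disjoint success events. Hence, using (\ref{pinsker}),
\begin{equation}\label{sums}
\sum_w\Lambda(w)\leq\sharp W\,,\qquad\sum_w\eta(w)=o(\sharp W)\,.
\end{equation}
Every $w$ occurs in $W$, and an occurrence at a good position is a successful trial. So (\ref{good}) gives
\begin{equation}\label{sumbeta}
\sum_w\beta(w)\leq(\rho(m)+o(1))\,\sharp W\,.
\end{equation}

\noindent{\bf Step 3: A pattern with few chances can be missed.} We claim that
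\begin{equation}\label{miss}
\E\Lambda(w)\leq A\quad\Longrightarrow\quad\beta(w)+5\eta(w)\geq\tfrac12e^{-18A}\,.
\end{equation}
We drop $w$ from the notation. Call a tile {\bf early} if its label is at most $1/(8A)$, and let $\Lambda_0$ be the sum of $\lambda_Q$ over the early tiles. Then $\E\Lambda_0\leq1/8$. Let $G$ be the event that $\Lambda_0\leq1/2$ and that no early trial succeeds. We have
$$\PP(G)\geq1-\tfrac14-(\tfrac18+\eta)=\tfrac58-\eta\,.$$

Given $\omega$, the variable $\Lambda_0$ has mean $\Lambda/(8A)$ and variance at most $\delta\Lambda/(8A)$. By Chebyshev's inequality, $\PP(G\cap\{\Lambda>8A\})\leq4\delta$. Also, $\sum_Q|\lambda_Q-\lambda'_Q|\leq1/4$ outside an event of probability $4\eta$. Thus, outside an event of probability $4\delta+4\eta$, the event $G$ implies
$$\max_Q\lambda'_Q\leq\tfrac12\,,\qquad\sum_Q\lambda'_Q\leq9A\,.$$

Go through the remaining tiles in order, and form the product
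$$1_G\prod_Q\frac{1-\xi_Q}{1-\lambda'_Q}\,.$$
Stop just before the first tile at which $\lambda'_Q>1/2$ or the running sum of the $\lambda'_Q$ exceeds $9A$. This decision is $\mathcal G_Q$-measurable, so the stopped product has mean $\PP(G)$. It is at most $e^{18A}$. It vanishes unless $G$ holds and either we stopped or no trial succeeded. Therefore
$$\tfrac58-\eta\leq e^{18A}(\beta+4\delta+4\eta)\,,$$
and (\ref{miss}) follows from the choice of $\delta$.

Combining (\ref{sums}), (\ref{sumbeta}) and (\ref{miss}), we get
$$\limsup_{n\to\infty}\frac{N(n)}{M(n)^d}\leq\frac1A+2e^{18A}\rho(m)\,.$$
Let $m\to\infty$ and then $A\to\infty$.
\qed

\section{Meyer Sets with Positive Entropy}\label{example}

We end with a set of positive entropy which is nearly densely repetitive. It is a relatively dense subset of $\Z^d$, and hence a Meyer set. As in the classical construction of Toeplitz sequences of positive entropy (see \cite{Wil}), we fix the values on a sequence of sparse periodic sets. The point is to do this economically at every radius.

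Fix $k_0\geq31$. For $k\geq k_0$ put $a_k=16^k/k^2$ and
$$S_k:=\{z\in\Z^d\mid z_1\in[a_k,2a_k]+16^k\Z\}\,.$$
For $k<k_0$ let $S_k=\emptyset$. In this section balls are taken in $\Z^d$, so it suffices to consider radii $T\geq1$ with $T^2\in\Z$. Let $l=l(T)$ be the least integer with $16^l>2T$.

\begin{lemma}\label{room}
Assume that $a_k\geq12\cdot16^l$. Then each class modulo $16^l\Z^d$ contains at least $16^{d(k-l)}/(2k^2)$ points $z$, distinct modulo $16^k\Z^d$, such that $z+B_T$ lies in $S_k$ and misses all $S_i$ with $l<i<k$.
\end{lemma}
\noindent{\bf Proof:} Let $x=a_k/16^l$. The class has at least $x-2$ first coordinates in $[a_k+T,2a_k-T]$. Let $k_0\leq i<k$. Since $2a_i<a_k$, the interval $[a_i,2a_i]+t16^i$ can meet $[a_k,2a_k]$ only if $1\leq t\leq2a_k/16^i$. Each such interval excludes at most $a_i/16^l+2$ of our first coordinates. So the total number excluded is at most
$$x\sum_{i>l,\ i\geq k_0}\Big(\frac2{i^2}+4\cdot16^{l-i}\Big)\leq x\Big(\frac2{k_0-1}+\frac4{15}\Big)\leq\frac x3\,.$$
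At least $x/2$ first coordinates remain, and the other coordinates are free.
\qed

\begin{theorem}\label{sharp}
For each $d\geq1$ and $\epsilon>0$ there is a repetitive Delone set $X\subset\Z^d$ with $h(X)>\log2-\epsilon$ and
$$M(T)^d=O\left(N(T)\log^3N(T)\right)\,.$$
\end{theorem}
\noindent{\bf Proof:} We construct $16^k\Z^d$-periodic maps $\sigma_k:\Z^d\to\{0,1,*\}$. For $k<k_0$ let $\sigma_k\equiv*$. Each later $\sigma_k$ is obtained from $\sigma_{k-1}$ by replacing some stars inside $S_k$.

A pattern $w\in\{0,1\}^{B_T}$ {\bf fits} $\sigma_k$ at $z$ if $\sigma_k(z+y)\in\{w(y),*\}$ for all $y\in B_T$. Let $\cL(T)$ be the set of patterns with $w(0)=1$ which fit $\sigma_{l(T)}$ somewhere. We call $T$ {\bf admissible} at step $k$ if, with $l=l(T)$,
\begin{equation}\label{adm}
a_k\geq12\cdot16^l\qquad\mbox{and}\qquad2^d\,\sharp\cL(T)\leq\frac{16^{d(k-l)}}{2k^2}\,.
\end{equation}
The first condition implies $l<k$, so $\cL(T)$ is already defined at step $k$.

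If no radius is admissible, let $\sigma_k=\sigma_{k-1}$. Otherwise take the largest admissible $T$. By Lemma \ref{room}, each $w\in\cL(T)$ fits $\sigma_{k-1}$ on at least $2^d\,\sharp\cL(T)$ balls inside $S_k$, counted modulo $16^k\Z^d$, whose centres lie in one class modulo $16^l\Z^d$. Any ball of radius $T$ meets at most $2^d$ of these. So we can choose, one pattern after the other, disjoint balls for all $w\in\cL(T)$. We write the patterns there periodically, and call the result $\sigma_k$.

Let $X$ be the set of points which eventually receive the value $1$.

By Lemma \ref{room} with $k$ large, each $w\in\cL(T)$ fits every $\sigma_j$ somewhere. Hence it extends to an element of $\cL(T')$ for each $T'\geq T$. So, if $T$ is admissible at step $k$, every $w\in\cL(T)$ occurs in $X$ along a coset of $16^k\Z^d$. Each $T$ is admissible for all large $k$, and each $T$-patch of $X$ belongs to $\cL(T)$. Thus $X$ is a repetitive Delone set with
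$$N(T)=\sharp\cL(T)\,,\qquad M(T)\leq\sqrt d\,16^k\,,$$
where $k$ is the first step at which $T$ is admissible.

The points where $\sigma_l\neq*$ have density at most $2/k_0$. By Markov's inequality there is a ball $z+B_T$, centred at a star, in which the proportion of stars is at least $1-4/k_0$. Filling these stars freely, with a $1$ at the centre, gives
$$N(T)\geq2^{(1-4/k_0)\sharp B_T-1}\,.$$
For large $k_0$ this proves the bound on $h(X)$. It also gives $T^d=O(\log N(T))$.

Finally, $16^{dk}\geq N(T)$, so $k$ is at least a constant multiple of $T^d$. For large $T$ the first condition in (\ref{adm}) therefore holds at step $k-1$, and so the second one fails there. As $16^l\leq32T$, we get
$$16^{dk}=O\left(k^2T^dN(T)\right)\,.$$
This implies $k=O(\log N(T))$, and the bound on $M(T)$ follows.
\qed

\begin{remark}
Theorems \ref{main} and \ref{cubes} give no rate. We do not know how slowly $M^d/N$ can grow in positive entropy, beyond the upper bound in Theorem \ref{sharp}. We also do not know whether the average over $T$ can be removed from Theorem \ref{main}. Neither point affects the statement about densely repetitive sets.
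\end{remark}

\begin{thebibliography}{99}

\bibitem{BLR} M. Baake, D. Lenz, C. Richard, {\it Pure point diffraction implies zero entropy for Delone sets with uniform cluster frequencies}, Lett. Math. Phys. {\bf 82} (2007), 61--77.

\bibitem{dB} N. G. de Bruijn, {\it A combinatorial problem}, Nederl. Akad. Wetensch. Proc. {\bf 49} (1946), 758--764.

\bibitem{DL} T. Downarowicz, Y. Lacroix, {\it The law of series}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 351--367.

\bibitem{Gri} C. Grillenberger, {\it Constructions of strictly ergodic systems I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 25} (1973), 323--334.

\bibitem{Kie} J. C. Kieffer, {\it A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. {\bf 3} (1975), 1031--1037.

\bibitem{Lag} J. C. Lagarias, {\it Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. {\bf 21} (1999), 161--191.

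\bibitem{LP} J. C. Lagarias, P. A. B. Pleasants, {\it Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 831--867.

\bibitem{LPen} G. Last, M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Lenz} D. Lenz, {\it Aperiodic linearly repetitive Delone sets are densely repetitive}, Discrete Comput. Geom. {\bf 31} (2004), 323--326.

\bibitem{OW} D. Ornstein, B. Weiss, {\it Entropy and recurrence rates for stationary random fields}, IEEE Trans. Inform. Theory {\bf 48} (2002), 1694--1697.

\bibitem{Wil} S. Williams, {\it Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 67} (1984), 95--107.

\end{thebibliography}
\end{document}
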